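\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{remark}[thm]{Remark}

\def\bC{\mathbb{C}}
\def\bP{\mathbb{P}}
\def\Gm{\mathbb{G}_m}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\cK{\mathcal{K}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cT{\mathcal{T}}
\def\cX{\mathcal{X}}
\def\fB{\mathfrak{B}}
\def\ii{\mathrm{i}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title{Bridgeland Stability of Line Bundles\\ in Higher Dimensions}
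\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arcara and Miles conjectured, and M\"akel\"a proved, that the Bridgeland instability of a line bundle on a surface is always detected by an effective divisor of negative self-intersection.
We take up the problem in arbitrary dimension, for a class of stability conditions that includes those constructed by Li.
We show that line bundles on homogeneous varieties are always stable, and we classify the destabilizing objects on higher-dimensional analogues of Hirzebruch surfaces.
We then show that the natural extension of the conjecture fails in every dimension $n\geq3$: at arbitrarily large volume there are walls on which a line bundle is destabilized only by vector bundles of rank $2$.
For tilt stability, the conjecture extends to every smooth projective variety.
\end{abstract}

\tableofcontents

\section{Introduction}

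Let $X$ be a smooth complex projective variety of dimension $n$. This paper asks which objects can destabilize a line bundle $L$ on $X$ in the sense of Bridgeland. For $n=2$ and the stability conditions of \cite{AB}, Arcara and Miles \cite{AM} conjectured that instability always comes from one of the triangles
\begin{equation}\label{AMtri}
L(-C)\to L\to L|_C,\qquad L(C)|_C[-1]\to L\to L(C),
\end{equation}
where $C$ is a curve with $C^2<0$. Their main theorem confirms this in two cases: surfaces without negative curves, and surfaces of Picard rank $2$ with a single irreducible negative curve, such as Hirzebruch surfaces.

By work of Li \cite{Li}, stability conditions exist in every dimension, so the question makes sense for all $n$. We record a failure of stability by a \emph{destabilizing triangle} $E\to L\to Q$. We work with \emph{$m$-large} stability conditions, those for which twisting by $-mH$ lowers phases by less than $1$ (see Section \ref{BSC} for both definitions). Li's stability conditions $\sigma_\zeta$ are $m$-large once $\Imag\zeta$ is large enough. Since subvarieties of any codimension may now play the role of $C$, a weak but natural extension of the conjecture is the following statement.
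\begin{quote}
$(\star)$ \emph{A line bundle that is not stable has a destabilizing triangle in which $E$ or $Q$ is supported on a proper closed subset of $X$.}
\end{quote}

Our first result carries the two cases of the theorem of Arcara and Miles to all dimensions. We write $\bP_Y(V)=\operatorname{Proj}\operatorname{Sym}V$, and $(-)^\vee$ for the derived dual.

\begin{thm}\label{main}
Let $X$ be one of the varieties below, and let $H$ be very ample on $X$. There is an $m_0$ such that the following holds for every line bundle $L$ and every stability condition that is $m$-large for some $m\geq m_0$.
\begin{enumerate}
\item[$(1)$] If $X$ is homogeneous, then $L$ is stable.
\item[$(2)$] Let $X=\bP_Y(\cO_Y\oplus M^{\oplus r})$, where $Y$ is rational homogeneous, $M$ is a nontrivial nef line bundle and $r\geq1$. Let $\cI$ be the ideal of the section $W=\bP_Y(\cO_Y)$. Then every destabilizing triangle for $L$ is one of
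\[ L\otimes\cI^j\to L\to L\otimes\cO_X/\cI^j,\qquad L\otimes(\cO_X/\cI^j)^\vee\to L\to L\otimes(\cI^j)^\vee \]
with $j\geq1$. If $L$ is not stable, one of the two triangles with $j=1$ is destabilizing.
\item[$(3)$] Let $X=\bP_Y(M_0\oplus M_1)$, where $Y$ is homogeneous and $M_0,M_1$ are arbitrary line bundles. If $L$ is strictly semistable, then one of the triangles \eqref{AMtri} consists of semistable objects of the same phase, where $C$ is a positive multiple of one of the two natural sections and is not nef.
\end{enumerate}
\end{thm}

The number $m_0$ does not depend on $L$, and no form is prescribed for the central charge. Part (1) covers flag varieties, abelian varieties and their products. Part (2) covers the Hirzebruch surfaces with a negative section, the blow-up of $\bP^n$ at a point, and the threefold $\bP_{\bP^1}(\cO\oplus\cO(1)^{\oplus2})$, in which $W$ is a flopping curve.

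On surfaces, the hypotheses of \cite{AM} turned out to be unnecessary. Our second result shows that this is special to dimension $2$.

\begin{thm}\label{counter}
Statement $(\star)$ is false in every dimension $n\geq3$. More precisely, there is a smooth $n$-dimensional variety $X'\subset\bP^N$, with line bundles $L_k$ and parameters $\zeta_k$ satisfying $\Imag\zeta_k\to\infty$, such that $L_k$ is strictly $\sigma_{\zeta_k}$-semistable and each proper nonzero subobject of the same phase is a vector bundle of rank $2$. The quotient is the shift of a line bundle.
\end{thm}

For $n=3$, the variety $X'$ is a $\bP^1$-bundle over a bielliptic surface. What does survive on all varieties is the statement for tilt stability \cite{BMT}, which for $n=2$ is the stability considered in \cite{AM}.

\begin{thm}\label{tilt}
Let $X$ be any smooth projective variety of dimension $n\geq2$, and fix any tilt stability with polarization $H$. Let $F$ be whichever of $L$, $L[1]$ lies in the tilted heart. If $F$ is not tilt-stable, there is an effective divisor $C$ with $C^2H^{n-2}<0$ such that $L(-C)\subset L$, respectively $L(C)|_C\subset L[1]$, is a destabilizing subobject. If $F$ is not tilt-semistable, this subobject can be taken strictly destabilizing.
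\end{thm}

After \cite{AM}, Mizuno and Yoshida \cite{MY} treated the del Pezzo surface of Picard rank $3$, and M\"akel\"a \cite{Ma} settled all surfaces. His theorem is the case $n=2$ of Theorem \ref{tilt}. Our proof of that theorem is an adaptation of his, and Lemma \ref{lorentz} is his key estimate.

Theorems \ref{main} and \ref{counter} need a different method, and their proofs use no Bogomolov-type inequality. We show that a destabilizing triangle is equivariant for connected groups of symmetries, and that stabilizers act trivially on it. The use of connected groups goes back to Polishchuk \cite{Po} and to Fu, Li and Zhao \cite{FLZ}, whose work covers abelian varieties in Theorem \ref{main}(1). On the analytic side, the deformed Hermitian--Yang--Mills equation has been studied on flag varieties in \cite{Co}, and on varieties as in part (2) in \cite{JS,Ja,St}. The level sets of harmonic polynomials in the latter papers, together with the flat surfaces of \cite{HKK}, suggested the shape of our counterexample.

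We leave two questions open. We do not know whether Theorem \ref{main}(1) holds whenever all effective divisors are nef. We also do not know whether $(\star)$ holds for $\sigma_\zeta$-semistable line bundles of phase in $(0,1)$; our threefold example lies outside this range.

Section \ref{BSC} introduces the stability conditions, and Section \ref{reduction} reduces the problem to $L=\cO_X$. Section \ref{prelim} contains two lemmas on group actions. Theorems \ref{main} and \ref{counter} are proved in Section \ref{stabO}, and Theorem \ref{tilt} in Section \ref{tiltsec}.

\section{Bridgeland stability conditions}\label{BSC}

We write $D(X)$ for the bounded derived category of coherent sheaves and $\Hom^i(E,F)$ for $\Hom(E,F[i])$. Tensor products of objects of $D(X)$ are derived. A \emph{stability condition} $\sigma=(Z,\cP)$ is one in the sense of \cite{Br} that has the support property with respect to some quotient of the numerical Grothendieck group. The category $\cP(\phi)$ of semistable objects of phase $\phi$ is then abelian of finite length. The largest and smallest Harder--Narasimhan (HN) phases are denoted by $\phi^+$ and $\phi^-$.

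\subsection{Destabilizing triangles}

\begin{defi}
A \textbf{destabilizing triangle} for $F$ is an exact triangle $E\to F\to Q$ with $E,Q\neq0$, $\phi^-(E)\geq\phi^+(Q)$ and $\Hom(E,Q)=0$.
A \textbf{cut} of $\sigma$ is a $t$-structure $(\cC,\cC^\perp)$ with $\cP(>\phi)\subset\cC\subset\cP(\geq\phi)$ for some $\phi$.
\end{defi}

The condition $\Hom(E,Q)=0$ is automatic when $\phi^-(E)>\phi^+(Q)$. Each torsion pair in $\cP(\phi)$ defines a cut, and each cut gives a truncation triangle $E\to F\to Q$ with $E\in\cC$ and $Q\in\cC^\perp$. Destabilizing triangles are exactly the truncation triangles with $E,Q\neq0$: to recover a cut, take the torsion class generated by the last HN factor of $E$. If $F\in\cP(\phi)$, every destabilizing triangle for $F$ is an exact sequence in $\cP(\phi)$.

\begin{lem}\label{primitive}
An object $F$ with primitive numerical class is stable if and only if it has no destabilizing triangle.
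\end{lem}

\begin{proof}
A stable object has none, by the last remark. Suppose $F$ has none. Then $F$ is semistable. Let $S\subset F$ be a stable subobject of the same phase. The iterated self-extensions of $S$ form a torsion class, and the torsion part of $F$ is nonzero, hence equal to $F$. So $[F]$ is a multiple of $[S]$, and $F=S$.
\end{proof}

\subsection{Large stability conditions}

Fix a very ample divisor $H$. The following is the restriction property of \cite{Li}.

\begin{defi}
A stability condition is \textbf{$m$-large} if, for every $\phi$,
\[ \cP(\geq\phi)\otimes\cO_X(-mH)[1]\subset\cP(>\phi). \]
A statement holds \textbf{for large $\sigma$} if there is an $m_0$ such that it holds whenever $\sigma$ is $m$-large for some $m\geq m_0$.
\end{defi}

We use largeness through the next lemma, a variant of the argument by which Li restricts stability conditions to subvarieties. In each proof it is applied to finitely many sheaves that depend only on the geometry of $X$.

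\begin{lem}\label{tensor}
Let $V$ be a coherent sheaf. For large $\sigma$, every cut satisfies $V[1]\otimes\cC\subset\cC$. If $V$ is globally generated, then also $V\otimes\cC\subset\cC$.
\end{lem}

\begin{proof}
Let $m\geq1$ be such that $\cO_X$ and $V$ are $m$-regular in the sense of Castelnuovo and Mumford. If $N$ is $0$-regular, the kernel of $H^0(N)\otimes\cO_X\to N$ is $m$-regular. This follows from the long exact sequence and the surjectivity of $H^0(N)\otimes H^0(\cO_X((m-1)H))\to H^0(N((m-1)H))$. Iterating, we get a resolution
\[ \cdots\to\cO_X(-2mH)^{r_2}\to\cO_X(-mH)^{r_1}\to V\to0. \]
Since $\operatorname{Ext}^{n+1}$ vanishes between sheaves, $V$ is a direct summand of the complex formed by the first $n+1$ terms. Thus $V[1]$ is a summand of an iterated extension of the objects $\cO_X(-lmH)[l]$ with $l\geq1$. Each of these preserves $\cC$, and $\cC$ is closed under extensions and summands. For the second claim, apply the first to the kernel of a surjection $\cO_X^{r}\to V$.
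\end{proof}

\subsection{Stability conditions on a projective variety}

We need two results of Polishchuk \cite[Theorem 2.1.7, Corollary 2.2.2, Theorem 3.5.1]{Po}.
\begin{itemize}
\item[(P1)] Let $f\colon X_1\to X$ be a finite morphism of smooth projective varieties. If a $t$-structure satisfies $f_*\cO_{X_1}\otimes\cC\subset\cC$, then the preimages of $\cC$ and $\cC^\perp$ under $f_*$ form a $t$-structure on $D(X_1)$. If this holds for all $\cC=\cP(\geq\phi)$, then $Z\circ f_*$ and the preimages of the $\cP(\phi)$ form a stability condition $f^\sharp\sigma$.
\item[(P2)] Every stability condition is invariant under tensoring by $\Pic^0(X)$.
\end{itemize}
By the projection formula, if $\sigma$ is $m$-large for $H$, then $f^\sharp\sigma$ is $m$-large for $f^*H$.

For each $\zeta\in\bC$ with $\Imag\zeta>0$ there is a stability condition on $\bP^N$ with central charge $-\int e^{-\zeta H}\ch$ and with points of phase $1$. It is $m$-large once $\Imag\zeta$ exceeds a bound depending only on $N$ and $m$. The construction is due to Li \cite{Li}; see \cite[Theorem 5.6]{LLL} for real parameters, and \cite[Section 2]{CF} for the bound. Now embed $X\subset\bP^N$ by $H$. For $\Imag\zeta\gg0$, Lemma \ref{tensor} and (P1) give an $m$-large stability condition $\sigma_\zeta$ on $X$. By Grothendieck--Riemann--Roch, its central charge is
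\begin{equation}\label{charge}
Z_\zeta(F)=-\int_Xe^{-\zeta H}\ch(F)\,\gamma,
\end{equation}
where $\gamma=1+\cdots$ is the inverse Todd class of the normal bundle.

\section{Reduction to the case of $\cO_X$}\label{reduction}

Two symmetries preserve the class of $m$-large stability conditions.

\begin{lem}\label{symmetry}
Let $\sigma$ be $m$-large. Then so are the stability conditions with slicings $\cP(\phi)\otimes L^{-1}$ and $\cP(-\phi)^\vee$ and central charges $Z(F\otimes L)$ and $\overline{Z(F^\vee)}$. Twisting by $L^{-1}$, respectively dualizing, takes destabilizing triangles to destabilizing triangles.
\end{lem}

\begin{proof}
Being $m$-large means that $\Hom^{-1}(E(-mH),Q)=0$ whenever $\phi^-(E)\geq\phi^+(Q)$. This condition and the definition of a destabilizing triangle are unchanged when $(E,Q)$ is replaced by $(E\otimes L^{-1},Q\otimes L^{-1})$ or by $(Q^\vee,E^\vee)$.
\end{proof}

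It is therefore enough to prove Theorem \ref{main} for $L=\cO_X$. The resulting $m_0$ works for all $L$.

\section{Preliminaries on the stability of $\cO_X$}\label{prelim}

A destabilizing triangle satisfies $\Hom^{\leq0}(E,Q)=0$. We show that this makes it rigid enough to inherit the symmetries of its middle term.

In this section $\cX$ is a smooth projective variety or its quotient stack by $\Gm$, and $G$ is a connected algebraic group acting on $\cX$. We assume that $[\cX/G]$ has affine diagonal, as it does in all our applications. Its perfect complexes then form the bounded derived category of $G$-equivariant coherent sheaves.

\subsection{Equivariance of destabilizing triangles}

We work in the stable $\infty$-category of perfect complexes, which satisfies smooth descent.

\begin{remark}\label{unique}
Let $E\to F\to Q$ and $E'\to F\to Q'$ be triangles. If $\Hom^{\leq0}(E,Q')=0$, the space of lifts of $E\to F$ to $E'$ is contractible. So if $\Hom^{\leq0}(E\oplus E',Q\oplus Q')=0$, the two triangles are isomorphic over $F$, and the space of such isomorphisms is contractible.
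\end{remark}

\begin{lem}\label{descent}
Let $F$ be a $G$-equivariant perfect complex, and let $\Delta=(E\to F\to Q)$ be a triangle of perfect complexes on $\cX$ with $\Hom^{\leq0}(E,Q)=0$. Then $\Delta$ is the pullback of a triangle on $[\cX/G]$ with middle term $F$.
\end{lem}

\begin{proof}
Pushforward along $p\colon G^k\times\cX\to G^k$ preserves perfect complexes and commutes with base change. By semicontinuity, Remark \ref{unique} applies to $\Delta$ and $g^*\Delta$ for all $g$ near the identity. The elements $g$ with $g^*\Delta\cong\Delta$ over $F$ form a subgroup, which must then be all of $G$.

Let $\mathcal G_k$ be the $\infty$-groupoid of triangles on $G^k\times\cX$ whose middle term is the pullback of $F$ and whose restriction to each closed fibre of $p$ is isomorphic to $\Delta$ over $F$. It contains the constant family. For two of its objects, $Rp_*R\mathcal Hom(E',Q'')$ is a perfect complex whose derived fibres lie in positive degrees. It therefore lies in positive degrees, and $\Hom^{\leq0}(E',Q'')=0$. By Remark \ref{unique}, $\mathcal G_k$ is contractible.

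By the first paragraph, the $\mathcal G_k$ are preserved by pullback along the maps of the \v{C}ech nerve of $\cX\to[\cX/G]$. Their limit is contractible, and in particular nonempty. By descent, a point of the limit is the required triangle.
\end{proof}

\subsection{The action of stabilizers}

Suppose $G$ acts on a smooth variety $Y$, and let $\cK=\ker(\mathfrak g\otimes\cO_Y\to T_Y)$. For an equivariant sheaf $N$, the Lie derivative gives a natural $\cO_Y$-linear action of $\cK$ on $N$. It is zero for $N=\cO_Y$. At a point of an open orbit, it is the action of the Lie algebra of the stabilizer on the fibre of $N$. The next lemma is meant for this action.

\begin{lem}\label{stabilizer}
In the situation of Lemma \ref{descent}, let $V$ be a vector bundle on $\cX$, and let $\theta_N\colon V\otimes N\to N$ be natural in the equivariant sheaf $N$. If $\theta_F=0$ and $\Hom^{-1}(V\otimes E,Q)=0$, then $\theta$ vanishes on the cohomology sheaves of $E$ and $Q$.
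\end{lem}

\begin{proof}
By Lemma \ref{descent}, $\theta$ defines a morphism of triangles $V\otimes\Delta\to\Delta$. Since $\theta_F=0$, the map $\theta_E$ factors through a map $V\otimes E\to Q[-1]$, and $\theta_Q$ factors through a map $V\otimes E[1]\to Q$. Both are zero.
\end{proof}

\section{Bridgeland stability of $\cO_X$}\label{stabO}

We prove the three parts of Theorem \ref{main} in order. The proof of the third part supplies the tool for Theorem \ref{counter}.

\subsection{Homogeneous varieties}

We begin with a statement that also serves for the second part.

\begin{pro}\label{openorbit}
Let $G$ act on $X$ as in Section \ref{prelim}, with an open orbit $U$ whose stabilizers are connected. For large $\sigma$, let $E\to\cO_X\to Q$ be a destabilizing triangle such that $\Hom^{<0}(E|_U,Q|_U)=0$. Then $E|_U=0$ or $Q|_U=0$.
\end{pro}

\begin{proof}
Choose a vector bundle $V$ that surjects onto $\cK$. Lemma \ref{tensor} gives $\Hom^{-1}(V\otimes E,Q)=0$. By Lemma \ref{stabilizer}, the stabilizer of a point of $U$ acts trivially on the fibres of the cohomology sheaves of $E$ and $Q$. These sheaves are therefore trivial vector bundles on $U$.

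Suppose that $E|_U$ and $Q|_U$ are both nonzero. Let $e$ be the top cohomological degree of $E|_U$, and $q$ the bottom degree of $Q|_U$. Then
\[ \Hom^{q-e}(E|_U,Q|_U)=\Hom(\cH^e(E)|_U,\cH^q(Q)|_U)\neq0, \]
so $q\geq e$. Hence all connecting maps $\cH^i(Q)\to\cH^{i+1}(E)$ vanish on $U$. It follows that $E|_U$ and $Q|_U$ are nonzero vector bundles in degree $0$ whose ranks add up to $1$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
By the Borel--Remmert theorem, $X=A\times G_0/P$ with $A$ an abelian variety, $G_0$ semisimple and $P$ parabolic. The group $G=A\times G_0$ acts transitively with connected stabilizer $P$. Proposition \ref{openorbit} with $U=X$ shows that $\cO_X$ has no destabilizing triangle. Now apply Lemma \ref{primitive}.
\end{proof}

\begin{cor}\label{subvariety}
Let $i\colon W\to X$ be the inclusion of a homogeneous variety in any smooth projective variety. For large $\sigma$, every line bundle $N$ on $W$ and every cut satisfy $i_*N\in\cC$ or $i_*N\in\cC^\perp$. In particular $i_*N$ is semistable, and it is stable if its class is primitive.
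\end{cor}

\begin{proof}
By Lemma \ref{tensor}, $\cO_W\otimes\cC\subset\cC$. By (P1), each cut of $\sigma$ induces a cut of the large stability condition $i^\sharp\sigma$, for which $N$ is stable.
\end{proof}

\subsection{Hirzebruch varieties}

Let $\pi\colon X\to Y$ and $W$ be as in Theorem \ref{main}(2), and let $U=X\setminus W$. The conormal bundle of $W$ is $M^{\oplus r}$. So $\cI^d/\cI^{d+1}$ is a direct sum of copies of
\[ T_d=\cO_W\otimes\pi^*M^d. \]
Both $\cO_W$ and $\pi^*M$ are globally generated. For large $\sigma$, Lemma \ref{tensor} gives
\begin{equation}\label{negative}
\cO_W\otimes\cC\subset\cC,\qquad\pi^*M\otimes\cC\subset\cC
\end{equation}
for every cut. We also use the standard formula
\begin{equation}\label{deligne}
H^i(U,N)=\varinjlim\nolimits_l\Hom^i(\cI^l,N),\qquad N\in D(X).
\end{equation}

\begin{lem}\label{support}
For large $\sigma$, in any destabilizing triangle $E\to\cO_X\to Q$ one of $E$, $Q$ is supported on $W$.
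\end{lem}

\begin{proof}
Write $Y=G_0/P$ with $G_0$ simply connected. The open set $U$ is the total space of the globally generated line bundle $M\boxtimes\cO(1)$ on $Y\times\bP^{r-1}$. It is thus an orbit of the group $(G_0\times\mathrm{GL}_r)\ltimes H^0(Y,M)^{\oplus r}$, which acts on $X$. The stabilizers are connected because $U$ is simply connected.

By \eqref{negative}, tensoring with any $T_d$ preserves $\cC$. Hence so does tensoring with $\cO_X/\cI^l$, and so does tensoring with $\cI^l[1]$, for every $l$. Thus $\Hom^{<0}(\cI^l\otimes E,Q)=0$. Applying \eqref{deligne} to $E^\vee\otimes Q$, we get $\Hom^{<0}(E|_U,Q|_U)=0$. Proposition \ref{openorbit} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $E\to\cO_X\to Q$ be a destabilizing triangle, given by a cut $\cC$. By Lemmas \ref{support} and \ref{symmetry}, we may assume, after dualizing if necessary, that $Q$ is supported on $W$. We must show that $E=\cI^j$.

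By Corollary \ref{subvariety}, each $T_d$ lies in $\cC$ or in $\cC^\perp$. Suppose that all $T_d$ with $d\geq0$ lie in $\cC^\perp$. Then so does every $\cO_X/\cI^l$, and the image of $\cH^0(E)\to\cO_X$ is contained in $\bigcap_l\cI^l=0$. This is impossible, because $E\to\cO_X$ is an isomorphism on $U$.

So let $j\geq0$ be minimal with $T_j\in\cC$. Then $\cO_X/\cI^j\in\cC^\perp$, and \eqref{negative} gives $\cI^j/\cI^l\in\cC$ for all $l\geq j$. If $Q'\in\cC^\perp$ is supported on $W$, then \eqref{deligne} yields
\[ \Hom^i(\cI^j,Q')=\varinjlim\nolimits_l\Hom^i(\cI^j/\cI^l,Q')=0\qquad(i\leq0). \]
Take $Q'=Q\oplus\cO_X/\cI^j$. Remark \ref{unique} identifies our triangle with $\cI^j\to\cO_X\to\cO_X/\cI^j$, and $j\geq1$ because $Q\neq0$.

Finally, the $T_d$ are semistable, and their phases are nondecreasing in $d$ by \eqref{negative}. Also $\phi^-(\cI^j)\geq\phi(T_0)$, since $\cI^j\in\cC$ and $T_0\in\cC^\perp$. Therefore $\phi^-(\cI)\geq\phi(\cO_W)$. As $\Hom(\cI,\cO_W)=H^0(M^{-1})^{\oplus r}=0$, the triangle with $j=1$ is destabilizing.
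\end{proof}

\subsection{$\bP^1$-bundles over homogeneous varieties}\label{P1}

Let $\pi\colon X=\bP_Y(M_0\oplus M_1)\to Y$, where $Y=A\times G_0/P$, and let $D_0,D_1$ be the two natural sections. Neither section need have a nef conormal bundle, so we cannot argue as above. Instead we descend to the stack $\fB=[\bP^1/\Gm]$.

The variety $X$ is the $\bP^1$-bundle associated with a $\Gm$-torsor on $Y$. The fibrewise action of $\Gm$ therefore has quotient
\[ [X/\Gm]\cong Y\times\fB. \]
Let $\Phi\colon D(\fB)\to D(X)$ be the pullback. It is faithful, because morphisms on $[X/\Gm]$ are the invariant morphisms on $X$.

Coherent sheaves on $\fB$ form a hereditary category, so every object of $D(\fB)$ is a sum of shifts of indecomposable sheaves. By the equivariant form of Grothendieck's splitting theorem, an indecomposable sheaf is either a torsion sheaf at $0$ or $\infty$, or one of the line bundles $\cO(a,b)=\cO(a[0]+b[\infty])$. The space $\Hom(\cO(a,b),\cO(a',b'))$ is spanned by the natural inclusion if $a\leq a'$ and $b\leq b'$, and is zero otherwise. The simple torsion sheaves are
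\[ S_a=\cO(a,0)/\cO(a-1,0),\qquad S'_b=\cO(0,b)/\cO(0,b-1). \]
We have $\Phi\cO(a,b)=\cO_X(aD_0+bD_1)$.

\begin{pro}\label{typeA}
For large $\sigma$ and any $F\in D(\fB)$, every destabilizing triangle for $\Phi F$ is the image under $\Phi$ of a triangle with middle term $F$.
\end{pro}

\begin{proof}
By Lemma \ref{descent}, the triangle $E\to\Phi F\to Q$ descends to $Y\times\fB$. Let $G=A\times G_0$, with associated vector bundle $\cK$ on $Y$. The groups $\Hom^{\leq0}(E,Q)$ and $\Hom^{-1}(\cK\otimes E,Q)$ vanish on $X$, the second by Lemma \ref{tensor}. So they vanish on $Y\times\fB$ as well. By Lemmas \ref{descent} and \ref{stabilizer}, the triangle descends further to $[Y/G]\times\fB=BP\times\fB$, and the connected group $P$ acts trivially on all its cohomology sheaves.

Now $H^*(P,\bC)=H^*(G_0/P,\cO)^{G_0}=\bC$, so the pullback $D(\fB)\to D(BP\times\fB)$ is fully faithful. Its essential image is a triangulated subcategory containing every sheaf with trivial $P$-action. It therefore contains our triangle.
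\end{proof}

Consequently, $Z\circ\Phi$ and the categories
\[ \cP_0(\phi)=\{F\in D(\fB)\mid\Phi F\in\cP(\phi)\} \]
satisfy Bridgeland's axioms on $D(\fB)$. Indeed, HN filtrations come from Proposition \ref{typeA}, and the required vanishing of morphisms comes from faithfulness. Each $\cP_0(\phi)$ is abelian of finite length.

By Corollary \ref{subvariety}, the objects $\Phi S_a$ and $\Phi S'_b$ are stable; their classes are primitive because $c_1$ has degree $1$ on the fibres of $\pi$. Let $\psi_a$ be the phase of $\Phi S_a$. Lemma \ref{tensor}, applied to $\cO_X(\pm D_0)$, gives
\begin{equation}\label{step}
|\psi_{a+1}-\psi_a|\leq1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Let $\cO_X$ be strictly semistable of phase $\phi$. By Lemma \ref{primitive} and Proposition \ref{typeA}, $\cO=\cO(0,0)$ has a proper nonzero subobject $E$ in $\cP_0(\phi)$. We may take $E$ indecomposable. As it maps nontrivially to $\cO$, either $E$ or $E[1]$ is a sheaf.

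If $E$ is a sheaf, then $E=\cO(-a,-b)$ with $a,b\geq0$. The quotient is $\cO/\cO(-a,0)\oplus\cO/\cO(0,-b)$. A nonzero summand of it is again a quotient of $\cO$ in $\cP_0(\phi)$. This gives the first triangle of \eqref{AMtri}.

If $E[1]$ is a sheaf, the quotient is a sheaf that contains $\cO$, but not as a direct summand. Projecting to a suitable summand gives an epimorphism $\cO\to\cO(a,b)$ in $\cP_0(\phi)$ with $a,b\geq0$ not both zero. Its kernel is $(\cO(a,0)/\cO)[-1]\oplus(\cO(0,b)/\cO)[-1]$. A nonzero summand gives the second triangle of \eqref{AMtri}.

Say $C=jD_0$. It remains to show that $D_0$ is not nef. By Lemma \ref{symmetry} we may assume that we have the first triangle. The nonzero maps $\Phi S_{1-j}\to\cO_C$ and $\cO_X(-C)\to\Phi S_{-j}$ give
\[ \psi_{1-j}\leq\phi\leq\psi_{-j}. \]
Suppose that $N=\cO_X(D_0)|_{D_0}$ is nef. A nef line bundle on $A\times G_0/P$ acquires a section after twisting by some $\xi\in\Pic^0$. So there is a nonzero map $\Phi S_{-j}\to\Phi S_{1-j}\otimes\pi^*\xi$. By (P2), these objects are stable of phases $\psi_{-j}$ and $\psi_{1-j}$, so the map is an isomorphism. Thus $N\in\Pic^0$, and $\psi_a=\phi$ for all $a$. By induction on $l\geq j$, the map $\cO_X(-lD_0)\to\Phi S_{-l}$ is then an epimorphism in $\cP(\phi)$ with kernel $\cO_X(-(l+1)D_0)$. This contradicts finite length.
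\end{proof}

\subsection{A wall of rank $2$}

We now prove Theorem \ref{counter}. The idea is to arrange for $D_0$ and $D_1$ to destabilize a line bundle simultaneously, and then to divide by an involution that exchanges them.

\paragraph{The variety.}
Let $A_1$ be an elliptic curve with a point $\tau$ of order $2$. On $Y=A_1\times A_1\times\bP^{n-3}$ consider the free involution $\iota(x,y,v)=(x+\tau,-y,v)$. Let $\Gamma_0=\{x=y\}$, $\Gamma_1=\iota(\Gamma_0)$ and $\Theta=\Gamma_0+\Gamma_1$, and let $h$ be the hyperplane class of $\bP^{n-3}$. The involution lifts to
\[ X=\bP_Y(\cO(\Gamma_0)\oplus\cO(\Gamma_1)), \]
where it exchanges $D_0$ and $D_1$. Let $\rho\colon X\to X'=X/\iota$ be the \'etale quotient map. The divisors $\Theta$, $h$ and $D=D_0+D_1$ descend to $X'$.

On $A_1\times A_1$ we have $\Gamma_0^2=\Gamma_1^2=0$ and $\Gamma_0\Gamma_1=4$. The sections are disjoint and have normal classes $\pm(\Gamma_0-\Gamma_1)$. So on the threefold factor of $X$,
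\begin{equation}\label{cubic}
\tfrac16(x\Theta+y_0D_0+y_1D_1)^3=4\left(x^2y_0-\tfrac13y_0^3\right)+4\left(x^2y_1-\tfrac13y_1^3\right).
\end{equation}
The class $\Theta+D=2c_1(\cO_X(1))$ is nef and ample over $Y$, and $\Theta+h$ is ample on $Y$. Choose $c$ so that $H=c(2\Theta+D+h)$ is very ample on both $X$ and $X'$. Let $\sigma_\zeta$ be the associated stability conditions on $X'$.

We have $\rho_*\cO_X=\cO_{X'}\oplus\eta$, where $\eta$ is pulled back from a $2$-torsion line bundle on $A_1/\langle\tau\rangle$ and so lies in $\Pic^0(X')$. By (P1) and (P2) we get an $\iota$-invariant stability condition $\sigma=\rho^\sharp\sigma_\zeta$ on $X$, which is large for $\Imag\zeta\gg0$. An object on $X'$ is semistable of phase $\phi$ if and only if its pullback is.

\paragraph{The central charge.}
Let $u>0$ satisfy $u^6=36(u^2+3)$ and $7<u^2<8$. Put $\alpha=-u^3/6$, so that $\alpha^2=u^2+3$. For $p$ real, $z$ near $\ii$ and a large integer $k$, set
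\[ L_k=\cO(\lfloor k\alpha\rfloor\Theta+\lfloor kp\rfloor D),\qquad\zeta=kz/c. \]
We write $L_k$ for this line bundle on $X'$ and for its pullback. Since $D_0D_1=0$, we have $e^{aD_0+bD_1}=e^{aD_0}+e^{bD_1}-1$. By \eqref{charge} and $\iota$-invariance, the central charge of $\sigma$ satisfies
\begin{equation}\label{Zw}
Z(L_k(aD_0+bD_1))=\kappa\bigl(w(a/k)+w(b/k)\bigr),
\end{equation}
where
\[ \kappa=-\frac{4k^n(-z)^{n-3}}{(n-3)!},\qquad \kappa\,w(s)=-\int_Xe^{c_1(L_k)-\zeta H}\left(e^{ksD_0}-\tfrac12\right)\rho^*\gamma. \]
As $D_0^4=0$, the polynomial $w$ has degree at most $3$. By \eqref{cubic}, as $k\to\infty$ its coefficients converge, locally uniformly in $z$, to those of
\[ w_{z,p}(s)=(\alpha-2z)^2(p+s-z)-\tfrac13(p+s-z)^3. \]
Define a real linear form $\ell$ on $\bC$ and a real polynomial $g$ by
\[ \ell(v)=\Imag v-\frac1u\Real v,\qquad g(s)=\Imag\frac{w(s)}{w(0)}. \]

\begin{lem}\label{numerics}
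There are $p\in\mathbb R$, a compact interval $I\subset(-\infty,0)$ and a compact segment in the upper half-plane with the following property. For every $k\gg0$, some $z$ on the segment satisfies:
\begin{enumerate}
\item[\rm(a)] $\ell(w'(s))>0$ for all real $s$;
\item[\rm(b)] $\ell(w(s))<0<\ell(w(s))+\ell(w(0))$ for $s\in I$;
\item[\rm(c)] $g(s)/s$ is a quadratic polynomial that is positive outside $I$;
\item[\rm(d)] $g(-j/k)\leq0$ for all integers $j\geq1$, with equality for some $j$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $w_*=w_{\ii,2u}$. Using $(\alpha-2\ii)^2=u^2-1+\frac23u^3\ii$, one finds for real $s$ that
\begin{gather*}
\Real w_*(s)=-\tfrac13s(s+3u)^2,\qquad \ell(w_*'(s))=\tfrac1u(s+3u)^2+\tfrac23u(u^2-3),\\
w_*(0)=\tfrac{\ii}{3}(4u^4+9u^2+2),\qquad w_*(-3u)=-\tfrac{2\ii}{3}(u^4-1).
\end{gather*}
In particular, for $w=w_*$ the polynomial $g$ is a positive multiple of $s(s+3u)^2$. Choose a small interval $I$ around $-3u$ on which $w_*$ satisfies (b) and $\Imag w_*<0$. Then (a)--(c) hold for all $w$ in a neighbourhood of $w_*$ in the space of cubics. All choices below are made so as to stay in this neighbourhood.

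The holomorphic function $z\mapsto w_{z,2u}(-3u)/w_{z,2u}(0)$ is negative at $z=\ii$ and tends to $1$ at infinity. It is thus nonconstant, and has positive imaginary part at some $z_1$ close to $\ii$. Take $p=2u-\epsilon$, with $\epsilon>0$ so small that $g(-3u)>0$ for $w=w_{z_1,p}$. For $w=w_{\ii,p}$ we have $w(s)=w_*(s-\epsilon)$, so $g(s)$ has the sign of
\[ \Imag w_*(s-\epsilon)\,\Real w_*(-\epsilon)-\Real w_*(s-\epsilon)\,\Imag w_*(-\epsilon). \]
For small $\epsilon$ and $s\in I$, the first product is negative and the second is nonnegative. So $g<0$ on $I$.

Now let $k\gg0$, and let $w$ be the polynomial of \eqref{Zw}. Conditions (a)--(c) hold for all $z\in[\ii,z_1]$. The maximum of the finitely many numbers $g(-j/k)$ with $-j/k\in I$ is continuous in $z$. It is negative at $\ii$ and positive at $z_1$, so it vanishes somewhere on the segment. Together with (c), this gives (d).
\end{proof}

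Fix such $k$ and $z$, and let
\[ J=\{j\geq1\mid g(-j/k)=0\}. \]
By (c) and (d), $J$ consists of one integer or of two consecutive integers, and $-j/k\in I$ for $j\in J$. Twist $\sigma$ so that $L_k$ becomes $\cO_X$, and use the notation of Section \ref{P1}.

\begin{lem}\label{subobjects}
The sheaf $\cO$ lies in some $\cP_0(\phi)$. Its proper indecomposable subobjects there are exactly the $\cO(-j,0)$ and $\cO(0,-j)$ with $j\in J$.
\end{lem}

\begin{proof}
Write $\ell(F)$ for $\ell(Z(\Phi F)/\kappa)$. By \eqref{Zw} and (a), $\ell(\cO(a,b))$ is strictly increasing in $a$ and $b$, so $\ell(S_a)>0$. The half-plane $\ell(v/\kappa)>0$ corresponds to phases in a set $(\phi_0,\phi_0+1)+2\mathbb Z$. By \eqref{step}, we can choose $\phi_0$ so that every $\psi_a$ lies in $(\phi_0,\phi_0+1)$. By $\iota$-invariance, $S'_a$ also has phase $\psi_a$. Hence all torsion sheaves lie in the heart $\cA=\cP_0((\phi_0,\phi_0+1])$.

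If $N=\cO(a,b)$ is semistable, the nonzero maps $N\to S_a$ and $S_{a+1}\to N[1]$ place its phase in $(\phi_0-1,\phi_0+1)$. So an indecomposable semistable object of $\cA$ is a torsion sheaf, a line bundle with $\ell>0$, or the shift $N[1]$ of a line bundle with $\ell(N)\leq0$. By this list and the monotonicity of $\ell$, any line bundle with $\ell>0$ has no nonzero maps from $\cA[l]$ or to $\cA[-l]$ for $l\geq1$. It therefore lies in $\cA$. By (b), this applies to $\cO$, and to $\cO(-j,0)$ and $\cO(0,-j)$ for $j\in J$. The latter are subobjects of $\cO$ in $\cA$, because the quotients are torsion sheaves.

Let $E\in\cA$ be indecomposable and semistable, with a nonzero map to $\cO$. By the list, $E=\cO(-a,-b)$ with $a,b\geq0$ and $\ell(E)>0$. By \eqref{Zw} and (d),
\[ \Imag\frac{Z(\Phi E)}{Z(\Phi\cO)}=\frac{g(-a/k)+g(-b/k)}2\leq0. \]
Hence $\cO$ is semistable. Equality holds exactly when $a,b\in J\cup\{0\}$. Finally, $a$ and $b$ cannot both lie in $J$, since (b) would then give $\ell(E)<0$.
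\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
The subobjects in Lemma \ref{subobjects} form two chains, with no nonzero maps from one chain to the other. So the proper subobjects of $\cO$ in $\cP_0(\phi)$ are the direct sums of at most one member of each chain. Let $j=\min J$. The sequence of sheaves
\begin{equation}\label{koszul}
0\to\cO(-j,-j)\to\cO(-j,0)\oplus\cO(0,-j)\to\cO\to0
\end{equation}
shows that the largest proper subobject has quotient $\cO(-j,-j)[1]$. If $J=\{j\}$, the remaining composition factors are $\cO(-j,0)$ and $\cO(0,-j)$. If $J=\{j,j+1\}$, they are $\cO(-j-1,0)$, $\cO(0,-j-1)$, $S_{-j}$ and $S'_{-j}$.

The images of these factors under $\Phi$ are pairwise nonisomorphic and have primitive classes. They are stable, by Lemma \ref{primitive} and Proposition \ref{typeA}. Thus no Jordan--H\"older factor of $\cO_X$ is repeated, and every exact sequence $0\to E\to\cO_X\to Q\to0$ in $\cP(\phi)$ has $\Hom(E,Q)=0$. By Proposition \ref{typeA}, every such sequence comes from $\fB$.

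Now undo the twist and return to $X'$. The line bundle $L_k$ is semistable because its pullback is. It is not stable, because the map $\rho_*(L_k(-jD_0))\to L_k$ pulls back to the inclusion of the largest proper subobject. Let $E'\subset L_k$ be any proper nonzero subobject of the same phase. Then $\rho^*E'$ is on our list and has $\iota$-invariant first Chern class. So $\rho^*E'=L_k(-lD_0)\oplus L_k(-lD_1)$ for some $l\in J$. Hence $E'$ is a vector bundle of rank $2$, and as in \eqref{koszul} the quotient is the shift of a line bundle.
\end{proof}

\begin{remark}
The cover $X$ is among the varieties of Theorem \ref{main}(3), and \eqref{koszul} gives a destabilizing triangle on it with neither end torsion. So part (3) cannot be strengthened to a classification like that of part (2).
\end{remark}

\section{Tilt stability of $\cO_X$ and $\cO_X[1]$}\label{tiltsec}

In this section $X$ is any smooth projective variety of dimension $n\geq2$. Let $H$ be an ample $\mathbb R$-divisor with $H^n=1$, let $B$ be an $\mathbb R$-divisor, and let $t>0$. For divisor classes write $x\cdot y=xyH^{n-2}$ and $x^2=x\cdot x$. By the Hodge index theorem, this form is negative definite on $H^\perp$.

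Let $\cT$ consist of the sheaves whose torsion-free quotients have slope greater than $H\cdot B$. Let $\cF$ consist of the torsion-free sheaves whose subsheaves have slope at most $H\cdot B$. On the heart $\cA=\langle\cF[1],\cT\rangle$, the tilt slope is
\[ \nu=\frac{H^{n-2}\ch_2^B-\frac{t^2}2\rk}{H\cdot\ch_1^B},\qquad\ch^B=e^{-B}\ch, \]
with $\nu=+\infty$ if the denominator vanishes. A proper nonzero subobject $E\subset F$ is \emph{destabilizing} if $\nu(E)\geq\nu(F/E)$, and \emph{strictly destabilizing} if the inequality is strict. An object is tilt-stable (resp.\ tilt-semistable) if it has no destabilizing (resp.\ strictly destabilizing) subobject. Replacing $B$ by $B-c_1(L)$, we may take $L=\cO_X$.

\subsection{Subobjects and M\"akel\"a's estimate}

As in \cite{AM}, the long exact cohomology sequence describes the proper nonzero subobjects. For $\cO_X$, they are sheaves $E\in\cT$ with a map $E\to\cO_X$ whose kernel lies in $\cF$; such an $E$ is torsion-free. For $\cO_X[1]$, they are sheaves $E\in\cT$ that fit into an exact sequence
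\begin{equation}\label{shiftsub}
0\to\cO_X\to G\to E\to0,\qquad G\in\cF.
\end{equation}
In both cases $H\cdot\ch_1^B(E)>0$. Indeed, in the second case $E$ would otherwise be supported in codimension at least $2$, so \eqref{shiftsub} would split and $G$ would have torsion. In particular, if $H\cdot B=0$, then $\cO_X[1]$ has no proper nonzero subobject.

Assume from now on that $H\cdot B\neq0$. Let $\lambda$ be the tilt slope of whichever of $\cO_X$, $\cO_X[1]$ lies in $\cA$, and put
\[ f=H^{n-2}\ch_2^B-\tfrac{t^2}2\rk-\lambda\,H\cdot\ch_1^B,\qquad A=-B-\lambda H,\qquad R=\sqrt{t^2+\lambda^2}. \]
Then $f(\cO_X)=0$. For a destabilizing subobject $E$, both $E$ and the quotient have finite slope, and $f(E)\geq0$. The inequality is strict if $E$ is strictly destabilizing.

For a torsion-free sheaf $N\neq0$ let $x(N)=A+c_1(N)/\rk N$. If $N$ is slope-semistable, the Bogomolov inequality $(c_1^2-2\rk\ch_2)H^{n-2}\geq0$ (see \cite{BS} for real $H$) reads
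\begin{equation}\label{bog}
2f(N)\leq\rk(N)\,(x(N)^2-R^2).
\end{equation}
Equality holds for line bundles, so $A^2=R^2$. Such an $N$ lies in $\cT$ if $H\cdot x(N)>-\lambda$, and in $\cF$ otherwise. Note that $|\lambda|<R$. Let $\Omega$ be the convex set $\{x\mid x^2\geq R^2,\ H\cdot x>0\}$.

\begin{lem}[cf.\ \cite{Ma}]\label{lorentz}
Let $N\neq0$ be torsion-free, and let $N'$ run over the terms of its slope HN filtration, including $0$ and $N$.
\begin{enumerate}
\item[$(1)$] If $N\in\cT$ and $f(N/N')\geq0$ for all $N'$, then $x(N)\in\Omega$.
\item[$(2)$] If $N\in\cF$ and $f(N')\geq0$ for all $N'$, then $-x(N)\in\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $x_i$ be the values of $x$ in case (1), or of $-x$ in case (2), on the HN factors, and let $r_i$ be the ranks. Write $x_i=h_iH+y_i$ with $y_i\in H^\perp$, and order the factors so that $h_1<h_2<\cdots$. Then $h_1>-R$, and by \eqref{bog} all partial sums $\sum_{i\leq l}r_i(x_i^2-R^2)$ are nonnegative. In particular $h_1^2\geq x_1^2\geq R^2$, so $h_1\geq R$.

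Put $a_i=\sqrt{R^2-y_i^2}$. Then $x_i^2-R^2=h_i^2-a_i^2\leq2h_i(h_i-a_i)$. Abel summation with the decreasing weights $1/(2h_i)$ gives $\sum r_ih_i\geq\sum r_ia_i$. The points $a_iH+y_i$ lie in $\Omega$, and hence so does their weighted mean. The weighted mean of the $x_i$ is obtained from it by adding a nonnegative multiple of $H$, so it lies in $\Omega$ too.
\end{proof}

\subsection{The case of $\cO_X$}

Let $0\neq E\in\cT$ have rank $r$ and map to $\cO_X$ with kernel $K\in\cF$. Suppose that $f(E)\geq0$, and that $f(E)>0$ if $r=1$. We claim that some effective $C$ has $\cO_X(-C)\in\cT$ and $f(\cO_X(-C))>0$.

We use induction on $r$. If $r=1$, take $\cO_X(-C)$ to be the reflexive hull of $E$; passing to it does not decrease $f$. Let $r\geq2$. If $f(E/E')<0$ for an HN term $E'$ of $E$, apply the induction hypothesis to $E'$. If $f(K')<0$ for an HN term $K'$ of $K$, apply it to $E/K'$. Otherwise Lemma \ref{lorentz} applies to $E$ and $K$. Let $\cO_X(-C)$ be the reflexive hull of the image of $E$. Then
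\[ A-C=r\,x(E)-(r-1)\,x(K)\in(2r-1)\Omega, \]
which proves the claim.

The only destabilizing subobjects not covered by the claim have rank $1$ and $f(E)=0$. For these, the reflexive hull $\cO_X(-C)$ has $f\geq0$, and $C\neq0$ because $\cO_X/E$ has finite slope. In all cases we obtain a destabilizing subobject $\cO_X(-C)$ with $C\neq0$. It is strictly destabilizing if $E$ is.

Finally, $A-C\in\Omega$ and $H\cdot C>0$. If $C^2\geq0$, the Hodge index theorem gives $(A-C)\cdot C>0$. Then $R^2=A^2>(A-C)^2\geq R^2$, a contradiction. So $C^2<0$.

\subsection{The case of $\cO_X[1]$}

On surfaces this case is deduced by duality in \cite{AM,Ma}. Since duality does not preserve $\cA$ in higher dimension, we argue directly.

Let $0\neq G\in\cF$ have rank $r$ and receive a map from $\cO_X$ with cokernel in $\cT$. Suppose that $f(G)\geq0$, and that $f(G)>0$ if $r=1$. We claim that some effective $C$ has $\cO_X(C)\in\cF$ and $f(\cO_X(C))>0$.

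If $r=1$, take the reflexive hull of $G$. Let $r\geq2$, and let $K\in\cT$ be the cokernel modulo its torsion. If $f(G')<0$ for an HN term $G'$ of $G$, apply induction to $G/G'$. If $f(K/K')<0$ for an HN term $K'$ of $K$, apply it to $\ker(G\to K/K')$. Otherwise let $\cO_X(C)$ be the reflexive hull of $\ker(G\to K)$. Lemma \ref{lorentz} gives
\[ -(A+C)=-r\,x(G)+(r-1)\,x(K)\in(2r-1)\Omega, \]
which proves the claim.

Now let $E$ in \eqref{shiftsub} be destabilizing, so that $f(G)=f(E)\geq0$. If the claim does not apply, then $G$ has rank $1$, and its reflexive hull $\cO_X(C)$ has $f\geq0$ and $C\neq0$. In all cases we obtain an effective $C\neq0$ with $-(A+C)\in\Omega$. Then $\cO_X(C)|_C$ is a subobject of $\cO_X[1]$ whose quotient $\cO_X(C)[1]$ has finite slope. It is destabilizing, and strictly so if $E$ is. Writing $-A=-(A+C)+C$, we get $C^2<0$ as before. This completes the proof of Theorem \ref{tilt}. \qed

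\end{document}
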